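# Provably Efficient Quantum Simulation of Generalized Parton Distributions in the Schwinger Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm for the light-cone correlation functions that define generalized parton distributions (GPDs) in the Schwinger model with Wilson fermions. State preparation, time evolution, finite-volume error and readout all come with proven bounds. The basis is a mass gap theorem: on an open chain, the gap is at least twice the bare fermion mass $m$, for every gauge coupling, lattice spacing and volume. As a consequence, the vacuum on $\mathcal N$ sites can be prepared with $\tilde O(\mathcal N/m^2)$ gates, with no variational step and no spectral assumption. For a stable hadron of known energy and fixed couplings, the infinite-volume correlator at separation $N$ is obtained to precision $\varepsilon$ from circuits of $\tilde O(N^2)$ gates. The total cost, including all repetitions, is $\tilde O(N^3/\varepsilon)$.

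## I. Introduction

GPDs contain both the parton densities and the form factors of a hadron [1]. They are defined by fields at light-like separation, which Euclidean simulations cannot reach directly. This has motivated quantum algorithms for parton physics [2] and tensor network calculations in 1+1 dimensions [3,4].

Li and Xing [5] recently proposed a quantum algorithm for the GPDs of the Schwinger model, using Wilson fermions to retain charge conjugation. They quote $O(\mathcal N^{5/2}/\varepsilon^{1/2})$ gates for one correlator circuit on a ring of $\mathcal N$ sites. Their states come from a variational eigensolver whose convergence is not established. The number of repetitions and the finite-volume error are not bounded.

Better time evolution does not settle these points. Its cost in this model is well studied [6] and is already nearly linear in the space-time volume [7,8]. The obstacle is the initial state. Algorithms that assemble a vacuum from smaller pieces assume a gap and an overlap [9], and adiabatic preparation in the Schwinger model relies on the gap expected from the continuum theory [10]. Haag–Ruelle methods create a hadron once the vacuum is available [11,12].

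In this work we prove the missing gap. Exact charge conjugation allows the Wilson-fermion theory to be written as a classical ferromagnet with even single-spin weights. Correlation inequalities then show that the gauge interaction can only increase the gap. This use of correlation inequalities comes from scalar field theory [13,14]. Related results concern the bosonized continuum model [15] and six-vertex height functions [16], but we know of no earlier bound of this kind for the lattice gauge theory. From the gap we derive a vacuum circuit of nearly linear size and a complete algorithm for the infinite-volume GPD correlator.

Section II defines the model and the observable. Section III derives the gap, the algorithm and its cost. Section IV compares them with earlier results, and Sec. V summarizes.

## II. Schwinger model with Wilson fermions and GPDs

### A. Lattice Hamiltonian

We use the fermion conventions of Ref. [5]: unit lattice spacing and Wilson parameter, $\gamma^0=\sigma^x$, $\gamma^1=-i\sigma^z$, and $\psi_n=(\phi_{2n},\phi_{2n+1})$. We keep the gauge links, so that the Hamiltonian is local. Link $n$ joins sites $n$ and $n+1$. It carries an integer electric field $E_n$, which $U_n$ raises by one. Then

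$$
\begin{aligned}
H&=\sum_n\Big[(1+m)(\phi_{2n}^\dagger\phi_{2n+1}+\text{h.c.})+\frac{g^2}{2}E_n^2+s_nT_n\Big],\\
T_n&=-(\phi_{2n+1}^\dagger U_n\phi_{2n+2}+\text{h.c.}).
\end{aligned}\tag{1}
$$

The physical theory has $s_n=1$. Values $s_n\in[0,1]$ occur during state preparation. Physical states obey Gauss's law,

$$
E_n-E_{n-1}=\psi_n^\dagger\psi_n-1 .\tag{2}
$$

A *chain* consists of $\mathcal N$ consecutive sites with zero electric field outside. Its physical ground state is $\Omega$, its gap is $\Delta$, and $\langle\cdot\rangle$ denotes the expectation in $\Omega$. We shift $H$ so that $H\Omega=0$; no circuit needs the value of this shift. We write $Y(t)=e^{iHt}Ye^{-iHt}$.

On a link with $s_n=1$, the current is

$$
J_n=i[H,E_n]=i(\phi_{2n+1}^\dagger U_n\phi_{2n+2}-\text{h.c.}).\tag{3}
$$

The $J_n$ commute with one another, have eigenvalues $0,\pm1$, and satisfy $\langle J_n\rangle=0$.

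### B. GPDs in infinite volume

For $\hat n=(1,1)$ one has $\bar\psi(\hat n\cdot\gamma)\psi=2\chi^\dagger\chi$, where $\chi_n=(\phi_{2n}-i\phi_{2n+1})/\sqrt2$. The gauge-invariant light-cone operator is

$$
\begin{aligned}
O_N&=2\,\chi_N^\dagger(N)\,U_{N-1}^\dagger(N)\cdots U_0^\dagger(1)\,\chi_0\\
&=2\,e^{iHN}\chi_N^\dagger\,\big(U_{N-1}^\dagger e^{-iH}\big)\cdots\big(U_0^\dagger e^{-iH}\big)\chi_0 .
\end{aligned}\tag{4}
$$

This is the staircase Wilson line of Refs. [3,5]. In Ref. [5] the Coulomb energy of the line is split off from each time step. Here it is included exactly.

Section III B shows that the infinite-volume vacuum exists for $m>0$. Hadrons are identified through the spectral density of the current,

$$
\langle J_n(t)J_0\rangle=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\int d\omega\,\rho(q,\omega)\,e^{iqn-i\omega t}.\tag{5}
$$

By a *stable hadron of momentum $k$* we mean an isolated pole. For all $q$ near $k$,

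$$
\rho(q,\omega)=Z_q\,\delta(\omega-\omega_q)\qquad\text{when }|\omega-\omega_q|<\nu,\tag{6}
$$

with $\omega_q$ and $Z_q>0$ continuous. We may take $\nu\le\min(1,\omega_k)$. The component of $J_n\Omega$ on this pole is $\int\frac{dq}{2\pi}\sqrt{Z_q}\,e^{-iqn}|h(q)\rangle$. This defines states with $\langle h(q')|h(q)\rangle=2\pi\delta(q-q')$.

Our target is

$$
\tilde H(N;k',k)=\langle h(k')|\bar O_N|h(k)\rangle,\qquad \bar O_N=O_N-\langle O_N\rangle .\tag{7}
$$

Up to known kinematic factors, the GPD is its Fourier transform in $N$ [5]. The two momenta fix the skewness, and $k'=k$ gives the parton density.

The hadron is specified to the algorithm by $k$, $k'$, a common isolation width $\nu$, a bound $Z\le\min(Z_k,Z_{k'})$, and estimates $\bar\omega,\bar\omega'$ within $\nu/4$ of $\omega_k,\omega_{k'}$.

## III. Quantum algorithm for GPDs

Below, $C,c,v$ are absolute positive constants, and $C,c$ may change between formulas. The symbol $\tilde O$ hides powers of logarithms of all parameters, including inverse errors. Outside Sec. III A we take $m\le1$. We use four standard tools.

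*(i) Locality* [17]. Let $Y$ be a bounded operator on a link and its end sites, even or odd in the fermion fields. Let $Y^{(r)}(t)$ be its evolution with all hopping terms beyond distance $r$ removed. Then

$$
\|Y(t)-Y^{(r)}(t)\|\le C\|Y\|e^{v|t|-r}.\tag{8}
$$

The mass and electric terms do not affect $v$, because they are on-site and disappear in the interaction picture.

*(ii) Time evolution* [7,8]. On $L$ sites, $e^{-iHt}$ and its controlled version cost $\tilde O(L(1+|t|))$ gates. In our application Gauss's law, with at most one static unit charge, gives $|E_n|\le\mathcal N+1$. Link registers of $O(\log\mathcal N)$ qubits therefore cause no truncation error.

*(iii) Encodings.* A circuit *encodes* $Y$ with normalization $\alpha$ if its ancilla-zero block is $Y/\alpha$. Normalizations multiply under products. Given such an encoding of a Hermitian $K(s)$, controlled on $s\in[0,1]$, its ordered exponential costs $\tilde O(1+\alpha)$ calls, with $\|\partial_sK\|$ entering logarithmically [18]. An amplitude of a circuit can be estimated to error $\zeta$ with $O(1/\zeta)$ controlled calls to the circuit and its inverse [19].

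*(iv) A smooth filter.* Let $b(\omega)$ be the indicator of $[-\frac12,\frac12]$ convolved with the normalized bump $e^{-1/(1-36\omega^2)}$ on $|\omega|<\frac16$. It is even, equals one for $|\omega|\le\frac13$, and vanishes for $|\omega|\ge\frac23$. Moreover,

$$
b(\omega)=\int dt\,\check b(t)e^{i\omega t},\qquad |\check b(t)|\le Ce^{-c\sqrt{|t|}}.\tag{9}
$$

We will need integrals $\int_{-T}^Tdt\,f(t)Y(t)$ with $f$ built from $\check b$. To encode one, prepare a uniform superposition of grid times, rotate an ancilla by $f(t)/\|f\|_\infty$, and control the evolution on the binary digits of $t$. The normalization of $Y$ is multiplied by $2T\|f\|_\infty$. Our integrands are piecewise Lipschitz with polynomial constants, so logarithmically many digits suffice. Since $\check b$ is entire of exponential type, Taylor polynomials evaluate $f$ at polylogarithmic cost.

### A. Mass gap

Let $m\ge0$, and assume at first that all $s_n>0$.

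**Height representation.** Gauss's law determines the electric field from the occupation numbers and imposes half filling. A physical basis is therefore labelled by the heights

$$
\eta_j=\sum_{i<j}(2\phi_i^\dagger\phi_i-1),\qquad j=0,\dots,2\mathcal N .
$$

They satisfy $\eta_0=\eta_{2\mathcal N}=0$, $|\eta_{j+1}-\eta_j|=1$ and $\eta_{2n+2}=2E_n$.

A hop between modes $j-1$ and $j$ acts as a flip $F_j$. It sends $\eta_j$ to $2\eta_{j-1}-\eta_j$ if $\eta_{j-1}=\eta_{j+1}$, and gives zero otherwise. On an open chain, sign changes $\phi_j\to\pm\phi_j$ make all hopping amplitudes negative. Hence, up to a constant,

$$
H=-\sum_{j=1}^{2\mathcal N-1}\kappa_jF_j+\frac{g^2}{8}\sum_{j\ \rm even}\eta_j^2,\qquad \kappa_{2n+1}=1+m,\quad\kappa_{2n+2}=s_n.\tag{10}
$$

The flips connect all configurations. By the Perron–Frobenius theorem, $\Omega$ is unique and strictly positive. It is thus invariant under charge conjugation, $\eta\to-\eta$.

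**Mapping to a ferromagnet.** Apply the Lie product formula to $\operatorname{Tr}e^{-\beta H}$ with step $\tau$, alternating the even flips, the odd flips and the electric term. This gives a sum over heights $\eta_x$ on a space-time lattice.

Consider a factor $e^{\tau\kappa_jF_j}$ that takes the height $y$ to $y'$ between neighbours $y_-$ and $y_+$. Both $y$ and $y'$ must differ by one from both neighbours. The matrix element is:

- $1$ if $y_-\ne y_+$, which forces $y=y'$;
- $\cosh\tau\kappa_j$ if $y_-=y_+$ and $y=y'$;
- $\sinh\tau\kappa_j$ if $y_-=y_+$ and $y\ne y'$.

All three cases equal

$$
\cosh(\tau\kappa_j)\exp\Big[-\frac{(y_+-y_-)^2}{4}\ln\cosh\tau\kappa_j-\frac{(y-y')^2}{4}\ln\coth\tau\kappa_j\Big].\tag{11}
$$

Both logarithms are positive.

The constraints can be put in the same form. Let every height in column $j$ range freely over the integers of the parity of $j$ with modulus at most $\min(j,2\mathcal N-j)$. Constrained pairs have opposite parity, so $(\eta_x-\eta_y)^2\ge1$, with equality exactly when the constraint holds. Each constraint is therefore the limit of $e^{-\lambda[(\eta_x-\eta_y)^2-1]}$ as $\lambda\to\infty$.

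At finite $\lambda$, expanding the squares gives a weight proportional to

$$
\exp\Big(\sum_{x<y}K_{xy}\eta_x\eta_y-\sum_xu_x\eta_x^2\Big),\qquad K_{xy}\ge0,\tag{12}
$$

on a product of finite sets symmetric about zero. The gauge coupling enters only through a term $\tau g^2/8$ in $u_x$ on the even columns.

**Correlation inequalities.** Two classical results apply to any measure of the form (12). Any two monomials in the spins have nonnegative covariance, by the second Griffiths inequality [20,14]. Any two functions that are nondecreasing in each spin have nonnegative covariance, by the FKG inequality [21,14]. The first result gives

$$
\frac{\partial\,\mathbb E[\eta_x\eta_y]}{\partial g^2}=-\frac{\tau}{8}\sum_{z\ \text{in even columns}}\operatorname{Cov}(\eta_x\eta_y,\eta_z^2)\le0 .\tag{13}
$$

For real functions $P,Q$ of the heights on one time slice, define

$$
G_g(P,Q;t)=\langle Pe^{-tH}Q\rangle-\langle P\rangle\langle Q\rangle .
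$$

This is symmetric in $P$ and $Q$. It is the limit of their covariance at time separation $t$ as $\lambda\to\infty$, $\tau\to0$ and $\beta\to\infty$, in that order. Set $S=\sum_j\eta_j$, so that $\langle S\rangle=0$. The two inequalities pass to the limit:

$$
\begin{aligned}
G_g(S,S;t)&\le G_{g_0}(S,S;t)&&\text{for }0\le g_0\le g,\\
G_g(P,Q;t)&\ge0&&\text{for nondecreasing }P,Q .
\end{aligned}\tag{14}
$$

We now follow Simon's argument [13]. Let $\Omega_1$ be a real normalized first excited state at coupling $g$. Put $\Phi(\eta)=\Omega_1(\eta)/\Omega(\eta)$, extended by zero to configurations that violate the constraints. Then $G_g(\Phi,\Phi;t)=e^{-t\Delta(g)}$.

Heights change in steps of two, so both $\mu S+\Phi$ and $\mu S-\Phi$ are nondecreasing for $\mu=\max|\Phi|$. Apply the second line of (14) to this pair, and then the first line:

$$
e^{-t\Delta(g)}\le\mu^2G_g(S,S;t)\le\mu^2G_{g_0}(S,S;t)\le\mu^2\|S\|^2e^{-t\Delta(g_0)}.\tag{15}
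$$

Letting $t\to\infty$ gives $\Delta(g)\ge\Delta(g_0)$.

**The free theory.** At $g=0$ the one-particle energies are plus and minus the singular values of the $\mathcal N\times\mathcal N$ matrix $D=(1+m)I-\Sigma$. The only nonzero entries of $\Sigma$ are $\Sigma_{n,n+1}=s_n$. At half filling, $\Delta(0)=2/\|D^{-1}\|$. Since $\|\Sigma\|\le1$ and $\Sigma^{\mathcal N}=0$,

$$
\|D^{-1}\|\le\sum_{i=1}^{\mathcal N}(1+m)^{-i}\le\min(\mathcal N,1/m).
$$

Eigenvalues are continuous in $s_n$, so the conclusions extend to $s_n=0$. We have proved the following.

**Theorem 1.** *For every $\mathcal N$, $m\ge0$ and $s_n\in[0,1]$, the chain has a unique physical ground state. Its gap is nondecreasing in $g^2$, and*

$$
\Delta\ge2\max(m,1/\mathcal N).\tag{16}
$$

In physical units this gives $\Delta\ge2m$ at every lattice spacing. The factor 2 is optimal, as the free infinite chain shows. The proof uses the Wilson formulation in an essential way: a staggered mass term is linear in the heights with alternating signs, and does not fit (12).

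### B. Preparation of the vacuum

We build the vacuum by joining shorter chains, as in Ref. [9]. Each join is a quasi-adiabatic evolution [22], so no overlap estimate is needed.

Raise one coupling $s=s_n$ from 0 to 1. At $s=0$ the field $E_n$ is conserved, and uniqueness and charge conjugation force $E_n=0$ in the ground state. Thus $\Omega(0)=\Omega_{\rm L}\otimes\Omega_{\rm R}$, the product of the vacua of the two pieces.

Let $\ell_0=\min(\mathcal N,1/m)$, and define

$$
K(s)=\int dt\,W(t)\,T_n(t),\qquad W(t)=\operatorname{sgn}(t)\int_{|t|/\ell_0}^\infty du\,\check b(u),\tag{17}
$$

where the evolution uses $H(s)$. Integration by parts gives $\int dt\,W(t)e^{i\omega t}=i[1-b(\ell_0\omega)]/\omega$. This vanishes at $\omega=0$. By Theorem 1 it equals $i/\omega$ at every excitation energy. First-order perturbation theory therefore gives

$$
\partial_s\Omega=-H^{-1}\big(1-|\Omega\rangle\langle\Omega|\big)T_n\Omega=iK(s)\Omega .
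$$

Now restrict (17) to $|t|\le r/2v$ and replace $T_n(t)$ by $T_n^{(r)}(t)$. By (8) and (9), $K$ changes by at most $C\ell_0e^{-c\sqrt{r/\ell_0}}$ in norm. The ordered exponential $V$ of the truncated generator is gauge invariant, acts within distance $r$ of the link, and satisfies

$$
\big\|\Omega(1)-V(\Omega_{\rm L}\otimes\Omega_{\rm R})\big\|\le C\ell_0\,e^{-c\sqrt{r/\ell_0}}.\tag{18}
$$

Hence $r=\tilde O(\ell_0)$ suffices. The truncated generator has an encoding with normalization $\tilde O(\ell_0)$. Each call evolves $\tilde O(\ell_0)$ sites for a time $\tilde O(\ell_0)$. By (ii) and (iii), one join costs $\tilde O(\ell_0^3)$ gates.

Start from the single-site vacua $(\phi_{2n}^\dagger-\phi_{2n+1}^\dagger)|0\rangle/\sqrt2$, with zero electric field. Join them in pairs, then join the pairs, and so on. For $\mathcal N$ a power of two, the cost is, up to logarithms,

$$
\sum_{i=1}^{\log_2\mathcal N}\frac{\mathcal N}{2^i}\min(2^i,1/m)^3\le C\,\mathcal N\min(\mathcal N,1/m)^2 .
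$$

The errors of the $\mathcal N-1$ joins add, which affects only the logarithms.

**Theorem 2.** *For every $g$, $0\le m\le1$, and $\mathcal N$ a power of two, the vacuum can be prepared to norm error $\zeta$ with $\tilde O\big(\mathcal N\min(\mathcal N,1/m)^2\big)$ gates. The dependence on $1/\zeta$ is polylogarithmic.*

From now on $m>0$, and we write $d(r)=Cm^{-1}e^{-c\sqrt{mr}}$ for the volume-independent form of the bound (18). Gauge-invariant operators are even in the fermion fields, so they commute with any $V$ of disjoint support. For such operators, (18) gives

$$
\begin{aligned}
|\langle Y\rangle_{\rm chain}-\langle Y\rangle_{\rm longer\ chain}|&\le C\|Y\|\,d(r),\\
|\langle YY'\rangle-\langle Y\rangle\langle Y'\rangle|&\le C\|Y\|\|Y'\|\,d(r).
\end{aligned}\tag{19}
$$

In the first line, $Y$ lies farther than $r$ from both ends of the shorter chain, and we cut the longer chain at those ends. In the second line, $Y$ and $Y'$ lie on opposite sides of a link and farther than $r$ from it, and we cut at that link.

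The first line shows that the infinite-volume vacuum exists. It does not depend on how the ends recede, so it is translation invariant. By (8), real-time correlation functions converge as well. Estimates that are uniform in $\mathcal N$ therefore hold in infinite volume.

### C. Preparation of hadronic states

We use Haag–Ruelle creation operators [11,23],

$$
B_n=\int dt\,f(t)J_n(t),\qquad f(t)=\nu\,\check b(\nu t)\,e^{-i\bar\omega t},\tag{20}
$$

and define $B_n'$ in the same way with $\bar\omega'$. Their norms are at most $C$. Because $H\ge0$ and $\bar\omega\ge3\nu/4$,

$$
B_n\Omega=b\Big(\frac{H-\bar\omega}{\nu}\Big)J_n\Omega,\qquad B_n^\dagger\Omega=b\Big(\frac{H+\bar\omega}{\nu}\Big)J_n\Omega=0 .\tag{21}
$$

We first show that

$$
\Gamma(n',n)=\langle B_{n'}'^\dagger\,\bar O_N\,B_n\rangle
$$

decays in both indices. Put $\ell=\max(1/m,1/\nu)$ and $R_0=(v+1)N$.

By (8) and (9), $B_n$ is within $Ce^{-c\sqrt{r/\ell}}$ of a gauge-invariant operator supported within distance $r$ of $n$. Applying (8) to each factor in the first line of (4), $O_N$ is within $C(N+1)e^{-r}$ of one supported in $[-R_0-r,R_0+r]$.

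Suppose $|n|=R_0+8r\ge|n'|$, and make these replacements. There are two cases.

- If $|n-n'|\ge4r$, then $B_n$ commutes with the other two factors. Moved to the left, it annihilates $\langle\Omega|$, up to the replacement error.
- If $|n-n'|<4r$, both $B$ operators lie on one side of $\bar O_N$, at least $2r$ away. By (19), $\Gamma$ is close to $\langle B_{n'}'^\dagger B_n\rangle\langle\bar O_N\rangle=0$.

The case $|n'|\ge|n|$ follows by taking adjoints. Therefore

$$
|\Gamma(n',n)|\le C(N+\ell)\,e^{-c\sqrt{r/\ell}}\qquad\text{when }\max(|n|,|n'|)=R_0+8r .\tag{22}
$$

The argument of the first case also gives $|\langle B_0^\dagger B_n\rangle|\le Ce^{-c\sqrt{|n|/\ell}}$.

We now use the pole condition (6). For $q$ near $k$ we have $|\omega_q-\bar\omega|<\nu/3$. The filter in (21) then equals one on the pole and vanishes on the rest of $\rho(q,\cdot)$. For any smooth $\varphi(q)=\sum_n\varphi_ne^{-iqn}$ supported near $k$,

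$$
\sum_n\varphi_nB_n\Omega=\int\frac{dq}{2\pi}\,\varphi(q)\sqrt{Z_q}\,|h(q)\rangle .
$$

Take matrix elements of $\bar O_N$ and of the identity between such packets. The resulting Fourier series converge absolutely, so the kernels are continuous and can be evaluated at $k$ and $k'$:

$$
\begin{aligned}
\sqrt{Z_kZ_{k'}}\;\tilde H(N;k',k)&=\sum_{n,n'}e^{ikn-ik'n'}\,\Gamma(n',n),\\
Z_k&=\sum_ne^{ikn}\langle B_0^\dagger B_n\rangle .
\end{aligned}\tag{23}
$$

These identities hold at sharp momenta, so there is no error from the width of a wave packet.

There are $8M$ index pairs with $\max(|n|,|n'|)=M$. By (22), restricting the sums to $|n|,|n'|\le R$ causes an error of at most $\zeta$ for

$$
R=R_0+O\Big(\ell\log^2\frac{N+\ell}{\zeta}\Big).\tag{24}
$$

Next, place the ends of a finite chain a further distance of the same order beyond $\pm R$. The truncated operators are the same on this chain as in infinite volume. By the first line of (19), the retained sums change by at most $\zeta$. A chain of $\mathcal N=\tilde O(N+\ell)$ sites therefore suffices.

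With $A=\sum_{|n|\le R}e^{ikn}B_n$ and $A'=\sum_{|n|\le R}e^{ik'n}B_n'$, the quantity to measure on this chain is

$$
\tilde H\simeq\frac{\langle A'^\dagger O_NA\rangle-\langle A'^\dagger A\rangle\langle O_N\rangle}{\sqrt{\langle B_0'^\dagger A'\rangle\langle B_0^\dagger A\rangle}} .\tag{25}
$$

The numerator and each factor under the root are within $2\zeta$ of their values in (23).

### D. Light-cone correlation functions and complexity

Write $A=\int dt\,f(t)X(t)$ with $X=\sum_{|n|\le R}e^{ikn}J_n$. Encoding $X$ term by term gives a normalization of order $R$, and hence of order $R^2$ for the numerator of (25). Rai [12] avoids this kind of loss with a unitary kick, at fixed fidelity and under a moment hypothesis. Here (18) supplies a tail bound, which lets us avoid it with only logarithmic dependence on the error.

Since the $J_n$ commute, $X$ is a complex random variable in the vacuum. Divide the links into consecutive blocks of length $w$, and consider the odd-numbered blocks. Cut the chain in the middle of each block between them, using (18) with $r=w/3$. The joining unitaries commute with the currents in the odd blocks.

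The joint law of these currents is therefore within $CR\,d(w/3)$, in total variation, of their law in a product of vacua. In that product the block sums are independent, have mean zero, and are bounded by the block lengths. The even blocks are treated in the same way. Hoeffding's inequality, applied to the real and imaginary parts of the two partial sums with threshold $\alpha/4$, gives

$$
\Pr(|X|>\alpha)\le8\exp\Big[-\frac{\alpha^2}{32(2R+1)w}\Big]+CR\,d(w/3).\tag{26}
$$

Replace $X$ by the clipped operator $\hat X=X\min(1,\alpha/|X|)$, and let $\hat A=\int dt\,f(t)\hat X(t)$. Since $\Omega$ is stationary,

$$
\|(A-\hat A)\Omega\|\le\|f\|_1\|(X-\hat X)\Omega\|\le CR\,\Pr(|X|>\alpha)^{1/2}.
$$

This is below $\zeta/R$ for suitable $w=\tilde O(1/m)$ and $\alpha^2=\tilde O(R/m)$. In (25), $A$ and $A'$ act directly on the vacuum and have norm at most $CR$. Clipping thus changes each expectation by at most $C\zeta$.

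To encode $\hat X$ with normalization $\alpha$, read each $J_n$ coherently, accumulate the sum, rotate an ancilla by the clipped value, and uncompute. This takes $\tilde O(R)$ gates. The time integral can be cut at $|t|=\tilde O(1/\nu)$. Hence $\hat A$ has an encoding with normalization $\tilde O(\alpha)$ and cost $\tilde O(\mathcal N/\nu)$.

The second line of (4) encodes $O_N$ with constant normalization. Each $\chi$ is a combination of four Pauli strings, and the other factors are unitary. The total evolution time is $2N$, so the cost is $\tilde O(\mathcal N(N+1))$.

Place these encodings between the vacuum circuit and its inverse. Each of the five expectations in (25) becomes a circuit amplitude with normalization at most $\tilde O(\alpha^2)$. For $\langle O_N\rangle$ the normalization is constant.

Estimate every amplitude to error $Z\varepsilon/\tilde O(\alpha^2)$, and choose $\zeta$ and all circuit errors smaller still. Since $|\langle\hat A'^\dagger\hat A\rangle|\le C\alpha^2$ and $|\langle O_N\rangle|\le2$, the numerator is then accurate to $Z\varepsilon/4$. Each residue has relative error at most $\varepsilon/4$. Adding the cost of Theorem 2 and inserting $\mathcal N,R=\tilde O(N+\ell)$ gives the main result.

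**Theorem 3.** *Let $0<m\le1$, let $g$ be arbitrary, and let a stable hadron be specified as in Sec. II B. Put $\ell=\max(1/m,1/\nu)$. For $0<\varepsilon<1$, the algorithm returns the infinite-volume correlator (7) with error at most $\varepsilon(1+|\tilde H|)$ and success probability at least $0.99$. It starts from a product state and uses*

$$
\begin{aligned}
&\tilde O(N+\ell)&&\text{qubits},\\
&\tilde O\big[(N+\ell)(N+\ell+m^{-2})\big]&&\text{gates per circuit},\\
&\tilde O\big[(N+\ell)/(mZ\varepsilon)\big]&&\text{circuit calls}.
\end{aligned}\tag{27}
$$

*At fixed couplings and momenta, this is $\tilde O(N^2)$ gates per circuit and $\tilde O(N^3/\varepsilon)$ gates in total.*

The calls in (27) are coherent. Independent Hadamard tests can be used instead, at the price of squaring their number.

## IV. Comparison with earlier results

The table compares the two GPD algorithms at fixed couplings. A separation $N$ requires $\mathcal N\ge N$ in Ref. [5].

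| | Li and Xing [5] | This work |
|---|---|---|
| State preparation | variational, no convergence bound | explicit, with proven error |
| Gates per circuit | $O(\mathcal N^{5/2}\varepsilon^{-1/2})$, plus preparation | $\tilde O(N^2)$, including preparation |
| Circuit size as $\varepsilon\to0$ | power law | polylogarithmic |
| Circuit calls | not estimated | $\tilde O(N/\varepsilon)$ |
| Volume | finite ring, error not bounded | infinite, error included |

Between normalized plane waves on a ring, the signal is of order $\tilde H/\mathcal N$. Even with amplitude estimation and free state preparation, the count quoted in Ref. [5] would thus lead to a total of at least order $N^{7/2}\varepsilon^{-3/2}$. Theorem 3 improves both exponents.

The fast evolution subroutine is that of Refs. [7,8], and on its own it leaves the initial state open. Theorems 1 and 2 remove, for this model, the gap and overlap assumptions of Refs. [9,10]. Equations (22)–(26) extend the wave-packet constructions of Refs. [11,12] to sharp-momentum matrix elements in infinite volume, with proven tail bounds.

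The results have the following limits. Theorems 1 and 2 are unconditional, whereas Theorem 3 takes the pole (6) as the definition of its input. We do not prove that a given hadron exists, or bound its $\nu$ and $Z$. The infinite-volume statements require a positive bare mass and zero background field. The errors refer to the lattice correlator at a given $N$, so the continuum extrapolation and the truncation of the Fourier sum over $N$ are separate questions. We report no numerical results and make no claim of classical hardness.

## V. Summary

The Schwinger model with Wilson fermions has a gap of at least $2m$ at every gauge coupling, because exact charge conjugation makes its height representation an even ferromagnet. The bound persists when individual links are weakened, and so the vacuum can be assembled by local joins with a nearly linear number of gates. The same joins control the finite-volume error and the fluctuations of the hadron source. The infinite-volume GPD correlator of a stable hadron can therefore be computed with $\tilde O(N^3/\varepsilon)$ gates in total.

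Natural next problems are a volume-independent gap at zero bare mass, a proof of (6) for the lightest meson, and an extension to non-Abelian theories.
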